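\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exa}{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Pairs of Boolean Functions and\\ Quantum Codes of Distance Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dimension of a quantum code of odd length $k$ and minimum distance two can be written as $2^{k-2}(1-\eps)$, where $\eps>0$ measures the shortfall from the Singleton bound. This paper builds such codes from a pair of Boolean functions, in such a way that the shortfalls of the two functions multiply. The codes are larger than those previously known at every odd length $k\ge 21$, and they lower $\eps$ asymptotically from $\sqrt{2/\pi}\,k^{-1/2}$ to $(2/\pi)k^{-1/2}$. They also detect a bit flip combined with a phase flip, and the order $k^{-1/2}$ is shown to be optimal among all pure codes with this property. For arbitrary codes, Rains's bound $\eps\ge 1/(k-1)$ is improved to $\eps>4/(3k+2)$ at every odd length $k\ge 9$.
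\end{abstract}

\section{Introduction}

A $((k,M,2))$ \emph{quantum error correcting code} (QECC) satisfies the Singleton bound $M\le 2^{k-2}$. Additive codes meet this bound when $k$ is even, but reach only half of it when $k$ is odd \cite{CRSS}. Rains \emph{et al.} \cite{RHSS} found a non-additive $((5,6,2))$ code. Rains \cite{Rains} extended it to a $((k,3\cdot 2^{k-4},2))$ code for every odd $k\ge5$, and proved that for odd $k\ge 3$
\begin{equation}\label{eq:rains}
M\le 2^{k-2}\Bigl(1-\frac1{k-1}\Bigr).
\end{equation}
Aggarwal and Calderbank \cite[Theorem 2]{AC} showed that a Boolean function with a suitable complementary set determines a QECC, and obtained Rains's family in this way. Their codes are codeword stabilized codes in the sense of \cite{CSSZ}, as shown in \cite{CCSSZ}. Smolin, Smith and Wehner \cite{SSW} (see also \cite{FX}) reached
\begin{equation}\label{eq:ssw}
M=2^{k-2}(1-\gamma_k),\qquad
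\gamma_k=\frac1{2^{k-1}}\binom{k-1}{(k-1)/2}\sim\sqrt{\frac{2}{\pi k}},
\end{equation}
and Yu, Chen and Oh \cite{YCO} added one dimension when $k\equiv1\pmod 4$. Rigby, Olivier and Jarvis \cite{ROJ} found $((9,100,2))$ and $((11,416,2))$ codes by computer search. To our knowledge these codes and their extensions by \cite[Lemma 5]{Rains} are the largest known. In the other direction, equality in \eqref{eq:rains} is impossible for $k>5$ \cite{Rains}, while the recent semidefinite programming bounds tabulated in \cite{AH} do not improve \eqref{eq:rains}.

We improve both the constructions and the bound. Sections II and III collect what is needed about Boolean functions and quantum codes. Section IV refines the construction of \cite{AC} at distance two. It combines one Boolean function for bit flips with another for phase flips, and gives
\[
M=2^{k-2}(1-\gamma_a\gamma_b)\qquad\text{for all odd $a,b,k$ with $ab\le k$}.
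\]
The family \eqref{eq:ssw} is the case $a=k$, $b=1$, and the choice $a=b\approx\sqrt k$ is asymptotically better. Section V proves that a shortfall of order $k^{-1/2}$ is unavoidable for pure codes which, like ours, detect a bit flip together with a phase flip. That result concerns arbitrary subspaces, whether or not they come from Boolean functions. Section VI replaces $1/(k-1)$ in \eqref{eq:rains} by $4/(3k+2)$ for all codes, pure or not. We do not determine the order of the shortfall for unrestricted codes.

\section{Boolean Functions}

For a Boolean function $f:\F^p\to\{0,1\}$, we write $\bar f=1-f$, and $wt(f)$ is the size of the support of $f$.

\begin{defi}
The \emph{complementary set} of $f$ \cite{AC} and the \emph{deficiency} of $f$ are
\[
Cset_f=\{x: f(v)f(v\oplus x)=0\text{ for all }v\},\qquad
\eps_f=1-\frac{wt(f)}{2^{p-1}}.
\]
\end{defi}

If $Cset_f$ is not empty then $\eps_f\ge0$. The next lemma restates the classical codes of \cite{SSW} in this language.

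\begin{lem}\label{lem:fm}
For every odd $m$ there is a Boolean function $f_m$ of $m-1$ variables, with deficiency $\gamma_m$, whose complementary set contains $m$ vectors that span $\F^{m-1}$ and sum to zero.
\end{lem}

\begin{IEEEproof}
Write $m=2r+1$, and let $d(v)$ be the Hamming weight of $v\in\F^{2r}$ minus $r$. Set $f_m(v)=1$ exactly when
\[
d(v)\in J=\{-1,-3,-5,\dots\}\cup\{2,4,6,\dots\}.
\]
No two elements of $J$ are consecutive, so the $2r$ unit vectors lie in $Cset_{f_m}$. Adding the all-one vector changes $d$ to $-d$. The set $J$ omits $0$ and contains exactly one of $\pm d$ for each $d\ne0$. Hence the all-one vector lies in $Cset_{f_m}$, and $2\,wt(f_m)=2^{2r}-\binom{2r}{r}$.
\end{IEEEproof}

\begin{exa}
We have $f_1=0$ and $f_3=\bar v_1\bar v_2$. The deficiencies $\gamma_1,\gamma_3,\gamma_5,\gamma_7,\gamma_9$ are $1,\frac12,\frac38,\frac5{16},\frac{35}{128}$.
\end{exa}

Since $\gamma_{m+2}/\gamma_m=m/(m+1)$, the sequence $m\gamma_m^2$ decreases and the sequence $(m-\frac12)\gamma_m^2$ increases. Both tend to $2/\pi$, which gives the Wallis inequalities
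\begin{equation}\label{eq:wallis}
\frac{2}{\pi m}<\gamma_m^2<\frac{4}{\pi(2m-1)}.
\end{equation}

\section{Projection Operators and Quantum Error Correction}

We write $X_i,Y_i,Z_i$ for the Pauli matrices acting on the $i$th of $k$ qubits. A \emph{Pauli string} is a tensor product of $k$ factors from $\{I,X,Y,Z\}$. Let $\tau=2^{-k}\mathrm{Tr}$. The Pauli strings are an orthonormal basis for the inner product $\tau(B^\dagger C)$, whose norm is denoted by $\|\cdot\|$. The operator norm is $\|\cdot\|_\infty$, and $B\le C$ means that $C-B$ is positive semidefinite.

\begin{defi}
A $((k,M,2))$ QECC is the image of a projection operator $P$ of rank $M$ such that $PEP$ is a scalar multiple of $P$ for each $E\in\{X_i,Y_i,Z_i\}$ and each $i$. It is \emph{pure} if all these scalars vanish. Its \emph{deficiency} is
\[
\eps=1-M/2^{k-2}=1-4\tau(P).
\]
\end{defi}

\begin{defi}
A \emph{pure $((k,M,2/2))$ code} is the image of a projection operator $P$ of rank $M$ such that
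\begin{equation}\label{eq:asym}
PX_iP=PZ_jP=PX_iZ_jP=0\qquad\text{for all } i,j.
\end{equation}
\end{defi}

These are the pure asymmetric codes with bit flip distance and phase flip distance two \cite{WFLX}. Taking $i=j$ shows that each of them is a pure $((k,M,2))$ QECC.

The bounds in Sections V and VI use the averaging maps
\[
\cX_i(B)=\tfrac12(B+X_iBX_i),\qquad \cZ_j(B)=\tfrac12(B+Z_jBZ_j).
\]
The map $\cX_i$ fixes the Pauli strings that commute with $X_i$ and annihilates the others, and similarly for $\cZ_j$. These maps are therefore commuting orthogonal projections on the space of operators. If $B\ge0$, then $\cX_i(B)\ge B/2$ and $\cZ_j(B)\ge B/2$.

\section{Quantum Codes from Pairs of Boolean Functions}

\begin{thm}\label{thm:main}
Let $k$ be odd, and let $f$ and $g$ be Boolean functions of $p$ and $q$ variables. Suppose there are column vectors $x_1,\dots,x_k$ and $z_1,\dots,z_k$ such that
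\begin{enumerate}
\item the $x_i$ lie in $Cset_f$ and span $\F^p$, and the $z_i$ lie in $Cset_g$ and span $\F^q$;
\item $\bigoplus_i x_i=0$, $\bigoplus_i z_i=0$ and $\bigoplus_i x_iz_i^T=0$.
\end{enumerate}
Then the Boolean function of $p+q+1$ variables
\[
h(u,v,y)=y\,f(u)\,\bar g(v)\ \oplus\ \bar y\,\bar f(u)\,g(v)
\]
determines a pure $((k,M,2/2))$ code with $M=2^{k-2}(1-\eps_f\eps_g)$.
\end{thm}

\begin{IEEEproof}
Form the matrices $A_f=[x_1\cdots x_k]$ and $A_g=[z_1\cdots z_k]$. Consider the $p$ operators $\prod_iZ_i^{w_i}$ with $w$ a row of $A_f$, the $q$ operators $\prod_iX_i^{w_i}$ with $w$ a row of $A_g$, and the operator $Y^{\otimes k}$. By 2), all rows have even weight and $A_fA_g^T=0$, so these operators commute. By 1), the rows of each matrix are independent. The all-one vector has odd weight, so it is not in the row space of $A_g$. Hence no nonempty product of the operators is a scalar.

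It follows that the joint eigenspaces all have dimension $2^{k-p-q-1}$. Label them by $(u,v,y)\in\F^p\times\F^q\times\F$, where a bit $c$ stands for the eigenvalue $(-1)^c$. Let $P$ project onto the sum of the eigenspaces with $h(u,v,y)=1$. Its rank is
\[
2^{k-1}\left(\frac{1-\eps_f}2\cdot\frac{1+\eps_g}2+\frac{1+\eps_f}2\cdot\frac{1-\eps_g}2\right)=2^{k-2}(1-\eps_f\eps_g).
\]

The errors $X_i$, $Z_j$ and $X_iZ_j$ translate the label by $(x_i,0,1)$, $(0,z_j,1)$ and $(x_i,z_j,0)$ respectively. To prove \eqref{eq:asym} we show that these vectors lie in $Cset_h$. The support of $h$ is the set where
\[
f(u)=y\quad\text{and}\quad g(v)=\bar y .
\]
Start from a point of this set. The first translation changes $y$ but not $g(v)$, and the second changes $y$ but not $f(u)$, so both leave the set. The third keeps $y$. If $y=1$ then $f(u)=1$, so $f(u\oplus x_i)=0$. If $y=0$ then $g(v)=1$, so $g(v\oplus z_j)=0$. Hence the third translation also leaves the set.
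\end{IEEEproof}

\begin{remark}
The passage from $h$ to $P$ is that of \cite{AC}, and the gain comes from the form of $h$. The product $f(u)g(v)$, which is the direct analogue of a Calderbank--Shor--Steane code, has deficiency $\eps_f+\eps_g-\eps_f\eps_g$ as a code. The function $h$ gives $\eps_f\eps_g$.
\end{remark}

\begin{cor}\label{cor:array}
For all odd $a,b,k$ with $ab\le k$ there is a pure $((k,2^{k-2}(1-\gamma_a\gamma_b),2/2))$ code. In particular, as $k\to\infty$ through all odd integers, there are such codes with
\[
\eps=\Bigl(\frac2\pi+o(1)\Bigr)\frac1{\sqrt k}.
\]
\end{cor}

\begin{IEEEproof}
Take $f=f_a$ and $g=f_b$, with the vectors $c_1,\dots,c_a$ and $c'_1,\dots,c'_b$ given by Lemma~\ref{lem:fm}. Since $k-ab$ is even, the qubits can be placed in the cells of an $a\times b$ array with an odd number in every cell. If qubit $i$ is in cell $(r,s)$, put $x_i=c_r$ and $z_i=c'_s$. Then $\bigoplus_i x_i=\bigoplus_r c_r=0$, $\bigoplus_i z_i=\bigoplus_s c'_s=0$, and
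\[
\bigoplus_i x_iz_i^T=\Bigl(\bigoplus_r c_r\Bigr)\Bigl(\bigoplus_s c'_s\Bigr)^T=0 .
\]
So Theorem~\ref{thm:main} applies. For the last statement, let $a=b$ be the largest odd integer not exceeding $\sqrt k$ and use \eqref{eq:wallis}.
\end{IEEEproof}

When $k=ab$, the operators defined by $A_f$ and $A_g$ generate the stabilizer of the Bacon--Shor code \cite{Bacon}. For $a,b\ge3$ our codes are non-additive, since $2^{k-3}<M<2^{k-2}$.

\begin{exa}
Let $k\ge21$ be odd. Take $a=3$, and let $b\ge7$ be the largest odd integer with $3b\le k$. Then $k\le3b+4$, and \eqref{eq:wallis} gives
\[
\Bigl(\frac{\gamma_3\gamma_b}{\gamma_k}\Bigr)^2<\frac{k}{4b-2}\le\frac{3b+4}{4b-2}\le\frac{25}{26}.
\]
The dimension therefore exceeds \eqref{eq:ssw} by more than $2^{k-2}\gamma_k/52>1$. Also $\gamma_3\gamma_b\le5/32$, whereas the codes of \cite{ROJ,Rains} and their extensions have deficiency at least $3/16$. Thus every odd length $k\ge21$ is improved. Table~\ref{tab:lower} lists the first cases.
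\end{exa}

\begin{table}[ht]
\centering
\caption{Dimensions of $((k,M,2))$ codes}\label{tab:lower}
\begin{tabular}{c|r|r|c}
$k$ & \cite{SSW,YCO} & Corollary~\ref{cor:array} & $a\times b$\\ \hline
21 & 431\,911 & 442\,368 & $3\times7$\\
23 & 1\,744\,436 & 1\,769\,472 & $3\times7$\\
25 & 7\,036\,531 & 7\,208\,960 & $5\times5$\\
27 & 28\,354\,132 & 28\,966\,912 & $3\times9$
\end{tabular}
\end{table}

\section{The Optimal Order for Pure $((k,M,2/2))$ Codes}

We first need a way to split an operator into pieces whose squares have a bounded sum. The following lemma is an operator form of the semigroup gradient estimate used to prove isoperimetric inequalities \cite{Ledoux,BL}. The representation by biased signs in its proof is the one used in \cite{IVV}.

\begin{lem}\label{lem:split}
Let $S\subseteq\{1,\dots,k\}$, and let $(\cD_i)_{i\in S}$ be one of the four families $(\cX_i)$, $(\cZ_i)$, $(1-\cX_i)$, $(1-\cZ_i)$. For a Pauli string $E$, let $n(E)$ be the number of $i\in S$ with $\cD_i(E)=E$. Let $B=\sum_Eb_EE$ be Hermitian with $\|B\|_\infty\le1$, and let $0<\theta\le\pi/2$. Then there are Hermitian operators $B_i=\cD_i(B_i)$, involving only Pauli strings that occur in $B$, such that
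\[
\sum_{i\in S}B_i=\sum_{E:\,n(E)\ge1}\bigl(1-\cos^{n(E)}\theta\bigr)b_EE
\qquad\text{and}\qquad
\sum_{i\in S}B_i^2\le\theta^2I .
\]
\end{lem}

\begin{IEEEproof}
Put
\[
B_i(\phi)=\sum_{E:\,\cD_i(E)=E}\sin\phi\,\cos^{n(E)-1}\phi\;b_EE,\qquad B_i=\int_0^\theta B_i(\phi)\,d\phi .
\]
Every assertion except the last is immediate. For the last, fix $0<\phi<\pi/2$ and let $\omega_i$, $i\in S$, be independent random signs with mean $\cos\phi$. The variables $\xi_i=(\omega_i-\cos\phi)/\sin\phi$ are orthonormal. Obtain $B^\omega$ from $B$ by applying $1-2\cD_i$ for each $i$ with $\omega_i=-1$. Up to sign, $1-2\cD_i$ is conjugation by a Pauli matrix, so $\|B^\omega\|_\infty\le1$.

The coefficient of $E$ in $B^\omega$ is $b_E\prod_{i:\cD_i(E)=E}\omega_i$, and therefore $B_i(\phi)=\mathbb{E}[\xi_iB^\omega]$. For a unit vector $\psi$, Bessel's inequality gives
\[
\sum_i|B_i(\phi)\psi|^2\le\mathbb{E}\,|B^\omega\psi|^2\le1 .
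\]
Integrating over $\phi$ and using the triangle inequality, we get $(\sum_i|B_i\psi|^2)^{1/2}\le\theta$.
\end{IEEEproof}

Next we consider the \emph{holes} of a code, that is, the parts of the space that its translates leave uncovered. The point of the next lemma is that a single hole controls all the others.

\begin{lem}\label{lem:holes}
Let $P$ satisfy \eqref{eq:asym} and have deficiency $\eps$. Then $H_{ij}=I-4\cX_i\cZ_j(P)$ is a projection operator with $\tau(H_{ij})=\eps$. If $C\ge0$ commutes with $X_i$ and $Z_j$, then
\[
\tau(H_{ij}C)\le4\tau(H_{11}C).
\]
\end{lem}

\begin{IEEEproof}
The operator $4\cX_i\cZ_j(P)$ is the sum of the conjugates of $P$ by $I$, $X_i$, $Z_j$ and $X_iZ_j$. These are mutually orthogonal by \eqref{eq:asym}, which proves the first statement. Since $H_{ij}\ge0$ and the averaging maps commute,
\[
H_{ij}\le4\cX_1\cZ_1(H_{ij})=4\cX_i\cZ_j(H_{11}).
\]
Now take the inner product with $C=\cX_i\cZ_j(C)$.
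\end{IEEEproof}

For operators $B_i$ as in Lemma~\ref{lem:split}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\sum_{i\in S}\tau(H_{11}B_i^2)^{1/2}\le\theta\sqrt{|S|\,\eps}.
\end{equation}

\begin{thm}\label{thm:order}
Every pure $((k,M,2/2))$ code of odd length has deficiency $\eps\ge1/(700\sqrt k)$. Consequently the largest dimension of such a code is $2^{k-2}\bigl(1-\Theta(k^{-1/2})\bigr)$.
\end{thm}

\begin{IEEEproof}
The second statement follows from the first and Corollary~\ref{cor:array}. Suppose the first fails, and put $\eta=(\pi\sqrt k\,\eps)^{1/2}$, so that $\eta<0.07$. We will show that $P$ is approximately described by two functions, one in each of two conjugate bases. From these functions we then build an operator that the holes are too small to account for.

\emph{1) Factoring the code.} The operators $P+X_1PX_1$ and $P+Z_1PZ_1$ are commuting projections with product $P$. Hence
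\[
U=4\cX_1(P)-I,\qquad V=4\cZ_1(P)-I
\]
are commuting Hermitian unitaries, and
\begin{equation}\label{eq:factor}
4P-I=U+V+VU,\qquad \cZ_j(U)=-H_{1j},\qquad \cX_i(V)=-H_{i1}.
\end{equation}
Let $U_0=\prod_j(1-\cZ_j)(U)$ and $V_0=\prod_i(1-\cX_i)(V)$. Both are Hermitian with operator norm at most $1$. Lemma~\ref{lem:split}, applied to $U$ with $(\cZ_j)_{j\le k}$ and $\theta=\pi/2$, gives $U-U_0=\sum_{j=1}^kU_j$. Each $U_j$ commutes with $Z_j$, and also with $X_1$ because every Pauli string in $U$ does. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:holes} and \eqref{eq:cs},
\[
\|U-U_0\|^2=\sum_j\tau(UU_j)=-\sum_j\tau(H_{1j}U_j)
\le\sum_j\bigl(4\eps\,\tau(H_{11}U_j^2)\bigr)^{1/2}\le\pi\sqrt k\,\eps=\eta^2 .
\]
In the same way $\|V-V_0\|\le\eta$. Hence $U_0V_0$ and $V_0U_0$ are both within $2\eta$ of $UV=VU$.

\emph{2) Using the parity of $k$.} For $T\subseteq\{1,\dots,k\}$, let $K_T$ be the Pauli string with $Y$ on $T$ and $X$ elsewhere, and let $L_T$ have $Y$ on $T$ and $Z$ elsewhere. Then
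\[
U_0=\sum_Tu_TK_T,\qquad V_0=\sum_{T'}v_{T'}L_{T'},
\]
with real coefficients, and $\sum u_T^2$ and $\sum v_{T'}^2$ lie in $[1-\eta^2,1]$. Up to a phase, $K_TL_{T'}$ has $I$ on $T\cap T'$, $X$ on $T\setminus T'$, $Z$ on $T'\setminus T$ and $Y$ elsewhere. These products are therefore orthonormal. If $T\cap T'=\emptyset$, then $K_T$ and $L_{T'}$ anticommute in each of the $k$ positions, and so they anticommute because $k$ is odd. Since $\|U_0V_0-V_0U_0\|\le4\eta$,
\begin{equation}\label{eq:disjoint}
\sum_{T\cap T'=\emptyset}u_T^2v_{T'}^2\le4\eta^2 .
\end{equation}
Let $s$ be the least integer with $\sum_{|T'|\le s}v_{T'}^2\ge\frac12$. By \eqref{eq:disjoint}, some set $S$ with $|S|\le s$ has $\sum_{T\cap S=\emptyset}u_T^2\le8\eta^2$. Thus
\begin{equation}\label{eq:masses}
\sum_{T\cap S\ne\emptyset}u_T^2\ge1-9\eta^2,\qquad \sum_{|T'|\ge s}v_{T'}^2\ge\tfrac12-\eta^2 .
\end{equation}
In particular $S$ is not empty and $s\ge1$.

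\emph{3) A test operator.} Apply Lemma~\ref{lem:split} to $U_0$ with $(1-\cX_i)_{i\in S}$ and angle $\pi/2$, and to $V_0$ with $(1-\cZ_j)_{j\le k}$ and angle $\theta=\pi/(2\sqrt s)$. This gives
\[
U'=\sum_{T\cap S\ne\emptyset}u_TK_T=\sum_{i\in S}\alpha_i,\qquad
V'=\sum_{T'\ne\emptyset}\bigl(1-\cos^{|T'|}\theta\bigr)v_{T'}L_{T'}=\sum_{j=1}^k\beta_j .
\]
Here $\alpha_i$ anticommutes with $X_i$ and with every $Z_j$, while $\beta_j$ anticommutes with $Z_j$ and with every $X_i$. So $\alpha_i\beta_j$, $\alpha_i^2$ and $\beta_j^2$ all commute with $X_i$ and $Z_j$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:holes},
\[
|\tau((4P-I)\alpha_i\beta_j)|=|\tau(H_{ij}\alpha_i\beta_j)|
\le\tau(H_{ij}\alpha_i^2)^{1/2}\tau(H_{ij}\beta_j^2)^{1/2}
\le4\,\tau(H_{11}\alpha_i^2)^{1/2}\tau(H_{11}\beta_j^2)^{1/2}.
\]
Summing over $i$ and $j$ with \eqref{eq:cs}, we find that $s$ cancels:
\begin{equation}\label{eq:small}
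|\tau((4P-I)U'V')|\le4\cdot\frac\pi2\sqrt{s\eps}\cdot\frac{\pi}{2\sqrt s}\sqrt{k\eps}=\pi\eta^2<0.02 .
\end{equation}

\emph{4) The contradiction.} By \eqref{eq:factor} and Step 1, $4P-I$ is within $4\eta$ of $U_0+V_0+V_0U_0$. The operator $U'V'$ has $\|U'V'\|\le1$, and involves only products $K_TL_{T'}$ with $T$ and $T'$ nonempty. Such a product has $I$ or $Z$ in some position and $I$ or $X$ in some position, so it is orthogonal to $U_0$ and to $V_0$. Moreover $\cos^s\theta\le e^{-s\theta^2/2}=e^{-\pi^2/8}<0.3$. By orthonormality and \eqref{eq:masses},
\[
\tau(V_0U_0U'V')=\sum_{T\cap S\ne\emptyset}u_T^2\sum_{T'\ne\emptyset}\bigl(1-\cos^{|T'|}\theta\bigr)v_{T'}^2
\ge0.7\,(1-9\eta^2)(\tfrac12-\eta^2)>0.33 .
\]
Hence $|\tau((4P-I)U'V')|>0.33-4\eta>0.05$, which contradicts \eqref{eq:small}.
\end{IEEEproof}

\section{An Upper Bound for All Codes of Distance Two}

In this section $P$ is the projection operator of an arbitrary $((k,M,2))$ QECC of odd length $k\ge3$, with $M\ge 1$. Its deficiency is $\eps$, and $\delta=1-\eps$. The Singleton bound gives $\eps\ge0$. Rains \cite[Theorem 3]{Rains} used the positivity of a hole to exclude equality in \eqref{eq:rains}, and noted that his argument depends on purity. We make that idea quantitative and remove the need for purity. Holes are used in a related way for classical codes in \cite{MEL}.

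After a change of basis on each qubit, we may assume that
\[
PX_iP=PY_iP=0,\qquad PZ_iP=r_iP,\qquad 0\le r_i\le1 .
\]
The map $\cE_i=\cX_i\cZ_i$ sends $B$ to $I_i\otimes\frac12\mathrm{Tr}_iB$. Put
\[
R=\sum_ir_i^2,\qquad Q=I-4P,\qquad H_i=\cE_i(Q).
\]

\begin{lem}\label{lem:local}
We have $\|H_i\|^2=\eps+\delta r_i^2$, and for $i\ne j$,
\[
\|\cE_i\cE_j(Q)\|^2\ge\frac\eps4-\frac{\eps r_i}2-\sqrt\eps\,r_ir_j .
\]
\end{lem}

\begin{IEEEproof}
Separate qubit $i$ from the rest. The conditions on $X_i,Y_i,Z_i$ say that an orthonormal basis of the code has the form
\[
\sqrt{\tfrac{1+r_i}2}\,|0\rangle|a_l\rangle+\sqrt{\tfrac{1-r_i}2}\,|1\rangle|b_l\rangle,\qquad l=1,\dots,M,
\]
where the $2M$ vectors $a_l,b_l$ are orthonormal. (If $r_i=1$ the $b_l$ can be chosen so, because $2M\le2^{k-1}$.) Let $\Pi_0$ and $\Pi_1$ be the projections onto the spans of the $a_l$ and of the $b_l$, tensored with $I_i$, and let $N=I-\Pi_0-\Pi_1$. Then $\tau(\Pi_0)=\tau(\Pi_1)=\delta/2$ and $\tau(N)=\eps$. Taking partial traces gives
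\[
H_i=N-r_i(\Pi_0-\Pi_1),\qquad C:=\cE_i\bigl((I-r_iZ_i)Q\bigr)=N+r_i^2(\Pi_0+\Pi_1).
\]
This proves the first claim, and shows that $H_i+r_iI\ge0$ for every $i$. Since $C\ge0$ we also have $\|\cE_j(C)\|^2=\tau(C\,\cE_j(C))\ge\|C\|^2/4\ge\eps/4$.

Let $G=\cE_i\cE_j(Q)$ and $B=\cE_i(Z_iH_j)$, so that $\cE_j(C)=G-r_iB$. The operators $G+r_jI\pm B$ are the two diagonal blocks of $H_j+r_jI$ with respect to qubit $i$, tensored with $I_i$, so they are positive semidefinite. Their product has nonnegative trace, whence $\|B\|\le\|G+r_jI\|\le\|G\|+r_j$. It follows that $\sqrt\eps/2\le(1+r_i)\|G\|+r_ir_j$, and so
\[
\|G\|\ge\tfrac12\sqrt\eps\,(1-r_i)-r_ir_j .
\]
The second claim now follows from $\|G\|^2\ge\sqrt\eps\,\|G\|-\eps/4$.
\end{IEEEproof}

\begin{thm}\label{thm:upper}
Every $((k,M,2))$ QECC of odd length $k\ge9$ satisfies
\[
M<2^{k-2}\Bigl(1-\frac4{3k+2}\Bigr).
\]
Every pure $((k,M,2))$ QECC of odd length $k\ge5$ satisfies $M\le2^{k-2}\bigl(1-\frac4{3k+1}\bigr)$.
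\end{thm}

\begin{IEEEproof}
Expand $Q$ in Pauli strings, and let $\mu_t$ be the sum of the squared coefficients of the strings with exactly $t$ identity factors. Since $Q^2=I+8P$,
\[
\sum_t\mu_t=3-2\eps,\qquad \mu_k=\eps^2,\qquad \mu_{k-1}=\delta^2R .
\]
The map $B\mapsto\tilde B=Y^{\otimes k}B^TY^{\otimes k}$ preserves positivity, and multiplies a string with $t$ identity factors by $(-1)^{k-t}$. As $k$ is odd, we obtain the shadow inequality used in \cite{Rains},
\[
0\le16\tau(P\tilde P)=1-2\eps+\sum_{t\text{ odd}}\mu_t-\sum_{t\text{ even}}\mu_t,
\qquad\text{that is,}\qquad \sum_{t\text{ odd}}\mu_t\ge1 .
\]
The map $\cE_i$ keeps exactly the strings with $I$ in position $i$. Summing Lemma~\ref{lem:local} over $i$ and over ordered pairs $i\ne j$, with $\sum_ir_i\le\sqrt{kR}$ and $\sum_{i\ne j}r_ir_j\le(k-1)R$, gives
\begin{align}
\sum_tt\mu_t&=k\eps+\delta R,\label{eq:m1}\\
\sum_tt(t-1)\mu_t&\ge(k-1)\Bigl(\frac{k\eps}4-\frac\eps2\sqrt{kR}-\sqrt\eps\,R\Bigr).\label{eq:m2}
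\end{align}
The polynomial
\[
w(t)=t-\frac{t(t-1)}{k-2}=\frac{t(k-1-t)}{k-2}
\]
is at least $1$ for $1\le t\le k-2$, vanishes at the even integers $0$ and $k-1$, and equals $-k/(k-2)$ at $k$. Hence
\[
1\le\sum_{t\text{ odd}}\mu_t\le\sum_tw(t)\mu_t+\frac{2(k-1)}{k-2}\,\eps^2 .
\]
Substituting \eqref{eq:m1} and \eqref{eq:m2}, and using $\delta\le1$, we get
\begin{equation}\label{eq:key}
4(k-2)\le k(3k-7)\eps+4(k-2)R+(k-1)\bigl(8\eps^2+2\eps\sqrt{kR}+4\sqrt\eps\,R\bigr).
\end{equation}
The right side increases with $\eps$ and with $R$.

For a pure code $R=0$. At $\eps_1=4/(3k+1)$ we have $4(k-2)-k(3k-7)\eps_1=2(k-1)\eps_1$, and this is at least $8(k-1)\eps_1^2$ when $k\ge5$. So \eqref{eq:key} forces $\eps\ge\eps_1$.

For a general code with $k\ge9$, suppose that $\eps\le\eps_0=4/(3k+2)$. By \eqref{eq:m1},
\[
k\eps+\delta R\ge\sum_{t\text{ odd}}\mu_t+(k-1)(\mu_{k-1}+\mu_k)\ge1+(k-1)(\delta^2R+\eps^2).
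\]
Since $k\eps-1-(k-1)\eps^2=\delta((k-1)\eps-1)$, this yields
\[
R\le\frac{(k-1)\eps-1}{(k-1)\delta-1}\le\frac{k-6}{k(3k-8)}=\frac{\rho}{3k},\qquad \rho=1-\frac{10}{3k-8}.
\]
Replace $\eps$ by $\eps_0$ and $R$ by $\rho/(3k)$ in \eqref{eq:key}. We have $4(k-2)-k(3k-7)\eps_0=(3k-4)\eps_0$, so division by $(k-1)\eps_0$ gives
\[
\frac{3k-4}{k-1}\le\frac{(k-2)(3k+2)}{3k(k-1)}\,\rho+\frac{32}{3k+2}+2\sqrt{\frac\rho3}+\frac{2\sqrt{3k+2}}{3k}\,\rho .
\]
For $k\ge9$ the left side is at least $23/8$. On the right, the first term is at most $\rho$, the third is at most $\frac35\rho+\frac59$, and the fourth is at most $\frac25\rho$. The right side is therefore at most
\[
\frac{23}9+\frac{32}{3k+2}-\frac{20}{3k-8}<\frac{23}9+\frac14<\frac{23}8 ,
\]
where the first inequality is equivalent to $9(k-9)^2+439>0$. This contradiction completes the proof.
\end{IEEEproof}

\begin{exa}
The $((5,6,2))$ code meets the bound for pure codes. Table~\ref{tab:upper} compares the general bound with the earlier ones. The earlier entries are those of \cite{AH}, reduced by one at $k=9$ and $k=17$ in accordance with \cite[Theorem 3]{Rains}.
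\end{exa}

\begin{table}[ht]
\centering
\caption{Upper bounds on the dimension of a $((k,M,2))$ code}\label{tab:upper}
\begin{tabular}{l|rrrrrr}
$k$ & 9 & 11 & 13 & 15 & 17 & 19\\ \hline
\cite{Rains,AH} & 111 & 460 & 1877 & 7606 & 30\,719 & 123\,790\\
Theorem~\ref{thm:upper} & 110 & 453 & 1848 & 7494 & 30\,294 & 122\,185
\end{tabular}
\end{table}

\section{Conclusion}

Two Boolean functions can be combined into a quantum code whose deficiency is the product of theirs. This gives larger codes of distance two at every odd length from $21$ on. Together with Theorem~\ref{thm:upper}, it shows that the least deficiency $\eps(k)$ of a $((k,M,2))$ code of odd length $k\ge9$ satisfies
\[
\frac4{3k+2}<\eps(k)\le\Bigl(\frac2\pi+o(1)\Bigr)\frac1{\sqrt k}.
\]
For pure codes that detect every error $X_iZ_j$, the least deficiency has order exactly $k^{-1/2}$. We conjecture that $\eps(k)$ has this order as well. Our proof of Theorem~\ref{thm:order} needs the errors with $i\ne j$, and so the unrestricted question remains open.

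\end{document}
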